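# A short proof of Whittlesey's theorem on polynomial hulls with hypoconvex fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whittlesey proved that the polynomial hull of a smooth family of strictly hypoconvex domains over the unit circle is, over the open disc, a union of analytic graphs. His proof deforms the fibres to balls using Lempert's theory of extremal discs and Monge–Ampère equations. We prove the full theorem without that deformation and without Lempert's theory. Apart from small perturbations, we only reparametrize the circle and rescale or translate the fibres.

## 1. Introduction

Let $\mathbb D$ be the open unit disc and $\Gamma$ its boundary. For $X\subset\mathbb C\times\mathbb C^N$ put $X_z=\{w:(z,w)\in X\}$. We write $\widehat X$ for the polynomial hull and $\xi\cdot w=\sum\xi_jw_j$.

A subset of $\mathbb C^n$ is *hypoconvex* if its complement is a union of complex hyperplanes. A smoothly bounded hypoconvex domain is *strictly hypoconvex* if the real Hessian of its defining function is positive definite on the complex tangent spaces. Our hypothesis is the one in [W2]:

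**(H)** $K\subset\Gamma\times\mathbb C^n$ is a $C^\infty$ submanifold, the image of $\Gamma\times S^{2n-1}$ under a fibre-preserving diffeomorphism, and each $K_z$ is the boundary of a bounded strictly hypoconvex domain $Y_z$.

A *section* of $K$ is a bounded holomorphic map $s:\mathbb D\to\mathbb C^n$ with $s(z)\in\overline Y_z$ for almost every $z\in\Gamma$. It is *smooth* if it lies in $C^\infty(\overline{\mathbb D})$. It is *strict* if it is continuous on $\overline{\mathbb D}$ and $s(z)\in Y_z$ for all $z\in\Gamma$. Its *centre* is $s(0)$.

**Theorem 1** (Whittlesey [W2, Theorem 1]). *Let $n\ge1$ and let $K$ satisfy (H). Then $\widehat K_z=\overline Y_z$ for $z\in\Gamma$, and $\widehat K\cap(\mathbb D\times\mathbb C^n)$ is*

- *(a) empty, or*
- *(b) the graph of a single smooth section, which has boundary values in $K$, or*
- *(c) the union of the graphs of infinitely many smooth sections.*

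*Exactly one section passes through each point of $\partial\widehat K$ over $\mathbb D$. Case (c) occurs if and only if there is a strict section. In that case every fibre $\widehat K_z$, $|z|\le1$, is hypoconvex and is the closure of a domain with $C^\infty$ boundary.*

The statement in [W2] gives $C^1$ boundaries, with a remark that this can be improved.

### Earlier work

For convex fibres, Alexander–Wermer [AW] and Słodkowski [S1] showed that the hull over $\mathbb D$ is a union of graphs. The case $n=1$ is due to Forstnerič [F], and was extended to nonsmooth fibres by Słodkowski [S2] and Helton–Marshall [HM]. The hypoconvex case was conjectured in [HM].

The only proof I know for $n>1$ is Whittlesey's, which takes two papers. The first [W1] runs a continuity method, using Čirka's boundary regularity theorem [C]. It assumes that $K$ belongs to a nested strictly hypoconvex family whose fibres shrink to points and grow to balls. The second [W2] constructs such a family from Lempert's extremal discs, their left inverses and the associated Monge–Ampère solutions [L1, L2, L3], followed by gluing and mollification. A later construction of a shrinking family [Hu, Appendix D] also rests on Lempert's theory.

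### What is new

The contribution is the proof, which quotes no result from the papers above. Three elementary devices replace the nested family.

1. **Reparametrization (§4).** A map $\Gamma\to\Gamma$ of degree zero can equal the identity outside a very short arc. So, up to a short arc, $K$ can be deformed to a constant family using only its own fibres. This produces a first extremal disc.
2. **Rescaling on a growing arc (§5).** The sets $cY_z$ need not be nested, but $cY_z\subset Y_z$ for very small $c$ and $cY_z\supset Y_z$ for very large $c$. We switch from the factor $1$ to the factor $c$ on a growing arc. Small $c$ fills the hull with graphs, and large $c$ excludes all other points.
3. **Multiplication by $z$ (§6).** As in Schur's algorithm, this reduces the general case to the case with a strict section.

The errors that the first two devices make on short arcs are absorbed by one Poisson-integral estimate, Lemma 2.

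The remaining ideas are known, and we prove what we need of them. Stationary discs, their duals and the continuity method come from Lempert [L1, L2], and were applied to hulls in [F, W1]. The totally real lift goes back to Webster [We]. It appears in [W1], as does the positivity argument in Proposition 7. The estimate in Lemma 6 is a standard use of the squared distance to a totally real manifold. The fibre geometry in §3 is classical [H, §4.6].

### Background

We use textbook tools: the implicit function theorem in Banach spaces, the theorems of Hardy–Littlewood and Privalov on Hölder classes, Ehresmann's fibration theorem, and Jordan–Brouwer separation. We also use the classical index formula for the linear Riemann–Hilbert problem ([V]; see also [G]):

> Let $0<\alpha<1$ and $G\in C^\alpha(\Gamma,GL_N(\mathbb C))$. The operator $U\mapsto\operatorname{Re}(GU)$, from holomorphic maps in $C^\alpha(\overline{\mathbb D},\mathbb C^N)$ to $C^\alpha(\Gamma,\mathbb R^N)$, is Fredholm of real index $N-2\operatorname{wind}\det G$.

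Every real-linear map $\mathbb C^N\to\mathbb R^N$ has the form $U\mapsto\operatorname{Re}(GU)$. The matrix $G$ is invertible exactly when the kernel of this map is totally real, that is, contains no complex line. If the loop of kernels $iG(z)^{-1}\mathbb R^N$ is contractible among totally real $N$-planes, the index is $N$.

## 2. Two lemmas on polynomial convexity

For compact $X$, let $P(X)$ be the uniform closure of the polynomials on $X$. Its elements extend to $\widehat X$, and the invertible ones are those with no zero on $\widehat X$. The first lemma is a form of Oka's principle.

**Lemma 1.** *Let $q_t$, $0\le t\le1$, be a continuous path in $P(X)$ of functions with no zero on $X$. If one of them has no zero on $\widehat X$, then none has a zero there.*

*Proof.* Let $m=\min_{t,x}|q_t(x)|>0$. If $q_t$ is invertible, then $\|q_t^{-1}\|\le1/m$. Hence every $q_{t'}$ with $\|q_{t'}-q_t\|<m$ is invertible. ∎

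For a domain $U\subset\mathbb C^n$ containing $0$, put
$$U^\circ=\{\xi:\ \xi\cdot w\ne1\text{ for all }w\in U\}.$$
This set is closed, and $|\xi|\le1/b$ on it if $U$ contains the ball $\{|w|\le b\}$. It is polynomially convex: apply Lemma 1 to $q_t(\xi)=1-\xi\cdot w_t$, where $w_t$ is a path in $U$ from $0$ to any given point.

**Lemma 2.** *Let $X^t\subset\Gamma\times\mathbb C^N$ be compact sets with nonempty polynomially convex fibres, depending continuously in the Hausdorff metric on $t$ in a compact interval. For $C,\delta>0$ there is $r_0<1$ with the following property.*

*Let $r_0\le r<1$. Let $F:\mathbb D\to\mathbb C^N$ be holomorphic with $|F|\le C$, and suppose $F(z)\in X^t_z$ for all $z\in\Gamma$ outside a set of length at most $(1-r)^2$. Then*
$$\operatorname{dist}\big((z,F(rz)),X^t\big)<\delta\qquad\text{for all }z\in\Gamma.$$

*Proof.* Otherwise there are counterexamples with $r_j\to1$, $t_j\to t$, $z_j\to z$ and $F_j(r_jz_j)\to x\notin X^t_z$. Choose a polynomial $P$ with $|P(x)|>1$ and $|P|<1$ on $X^t_z$. For large $j$ we have $|P|<1$ on $X^{t_j}_\zeta$ for all $\zeta$ in a fixed arc about $z$.

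Seen from $r_jz_j$, the complement of this arc has harmonic measure tending to $0$. So does the exceptional set, because the Poisson kernel is at most $2/(1-r_j)$. The Poisson formula for the uniformly bounded functions $P\circ F_j$ now gives $|P(x)|\le1$, a contradiction. ∎

## 3. The fibres

Let $\rho$ be a smooth real function on $\Gamma\times\mathbb C^n$, equal to a positive constant for large $|w|$. Put
$$K=\{\rho=0\},\qquad Y=\{\rho<0\},\qquad \nu=(\partial\rho/\partial w_1,\dots,\partial\rho/\partial w_n).$$
Let $d\nu$ be the real differential of $\nu$ in $w$. The real Hessian of $\rho$ in $w$ is $v\mapsto2\operatorname{Re}(d\nu(v)\cdot v)$.

Call $K$ *admissible* if $\nu\ne0$ on $K$, each $K_z$ is diffeomorphic to $S^{2n-1}$, and at each $(z,w)\in K$
$$\operatorname{Re}(d\nu(v)\cdot v)>0\quad\text{whenever }v\ne0\text{ and }\nu\cdot v=0,\tag{1}$$
$$\nu(z,w)\cdot(x-w)\ne0\quad\text{for all }x\in\overline Y_z\setminus\{w\}.\tag{2}$$
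Admissibility is preserved on replacing $K_z$ by $K_{\phi(z)}$ or by $\lambda(z)K_z+\mu(z)$, for smooth maps $\phi:\Gamma\to\Gamma$, $\lambda:\Gamma\to\mathbb C\setminus\{0\}$ and $\mu:\Gamma\to\mathbb C^n$.

**Lemma 3.** *(i) A set satisfying (H) is admissible.*

*(ii) If $K$ is admissible, so is $K(\varepsilon)=\{\rho=\varepsilon\}$ for small $|\varepsilon|$.*

*Proof.* (i) Take for $\rho$ a smooth truncation of the signed distance to $K$. Only (2) needs proof. Fix $z$ and drop it from the notation.

By hypoconvexity some complex hyperplane through $w\in K$ misses $Y$. It must be the complex tangent hyperplane $H_w$. Hence every complex line that meets $Y$ is transverse to $K$. For distinct $x,y\in Y$, the slices $\{\lambda\in\mathbb C:x+\lambda(y-x)\in\overline Y\}$ therefore vary by isotopy, and whether $0$ and $1$ lie in the same component is locally constant in $(x,y)$. They do when $x,y$ lie in a ball contained in $Y$. The set of distinct pairs is connected, so they always do.

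Suppose $w'\in H_w\cap\overline Y$ and $w'\neq w$. Let $x\to w$ and $y\to w'$ from inside $Y$. The connected sets joining $x$ to $y$ in their slices give, in the limit, points of $H_w\cap\overline Y$ at every small distance from $w$. This contradicts (1).

(ii) Let $(z,w)$ be near $K$ and let $\nu(z,w)\cdot v=0$. By (1) and Taylor's formula, $\rho(z,w+v)>\rho(z,w)$ for $0<|v|\le\delta$, with $\delta$ uniform. For $|v|\ge\delta$, (2) and compactness give a uniform positive lower bound for $\rho(z,w+v)$. This proves (2) for $K(\varepsilon)$. The other conditions clearly persist. ∎

From now on $K$ is any admissible set. If $0\in Y_z$, then (2) allows us to define
$$\eta(z,w)=\frac{\nu(z,w)}{\nu(z,w)\cdot w}\quad(w\in K_z),\qquad L_z=\{(w,\eta(z,w)):w\in K_z\}\subset\mathbb C^{2n}.$$
The complex tangent hyperplane at $w$ is $\{x:\eta\cdot x=1\}$.

**Lemma 4.** *Each $\overline Y_z$ is polynomially convex and hypoconvex. If $0\in Y_z$, then $L_z$ is polynomially convex and totally real.*

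*Proof.* Drop $z$, and translate so that $0\in Y$. By (2),
$$L=\{(w,\xi)\in\overline Y\times Y^\circ:\ \xi\cdot w=1\}.\tag{3}$$
For a nonzero complex tangent vector $v$, condition (1) reads
$$\operatorname{Re}\big((\nu\cdot w)\,d\eta(v)\cdot v\big)>0.\tag{4}$$
A complex tangent line to $L$ would give such a $v$ with $d\eta(iv)=i\,d\eta(v)$. Then (4) cannot hold for both $v$ and $iv$. So $L$ is totally real.

The map $\eta:K\to\mathbb C^n$ is injective by (2). If $d\eta(v)=0$, differentiating $\eta\cdot w=1$ gives $\eta\cdot v=0$, and then $v=0$ by (4). Thus $\eta(K)$ is a smooth compact connected hypersurface.

The set $U=\{\xi:\xi\cdot w\ne1\text{ for all }w\in\overline Y\}$ is open and bounded, and contains $0$. The closed set $Y^\circ$ is the disjoint union of $U$ and $\eta(K)$. So $U$ is the bounded component of $\mathbb C^n\setminus\eta(K)$.

Clearly $\overline Y\subset U^\circ$. If $x\in\partial U^\circ$, the hyperplane $\{\xi:\xi\cdot x=1\}$ misses $U$ but meets $\overline U$, say at $\eta(w)$. So does $\{\xi:\xi\cdot w=1\}$. Both are the complex tangent hyperplane of $\partial U$ at that point, so $x=w\in K$. The exterior of $K$ is connected and unbounded, and we have shown that it misses $\partial U^\circ$. Hence $U^\circ=\overline Y$.

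This identity shows that $\overline Y$ is hypoconvex and polynomially convex. By (3), $L$ is polynomially convex too. ∎

We record three consequences.

- For $z_0\in\Gamma$ we have $\widehat K_{z_0}=\overline Y_{z_0}$. One inclusion is the maximum principle. For the other, multiply a polynomial separating a point from $\overline Y_{z_0}$ by a high power of $(1+\bar z_0z)/2$.
- The graph of every section lies in $\widehat K$, by the maximum principle.
- If $s$ is a section and $\varepsilon>0$ is small, Lemma 2 shows that
$$z\mapsto s(rz)\text{ is a strict section of }K(\varepsilon)\text{ for all }r<1\text{ close to }1.\tag{5}$$

## 4. Stationary pairs

In this section $0\in Y_z$ for all $z$. A *deformation* is a family $K^t$ of admissible sets with this property, with $t$ in an open interval $I$. We require the defining functions to be smooth in $(t,z,w)$ and the sets to be bounded locally uniformly in $t$.

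Let $A$ be the Banach space of holomorphic maps $\mathbb D\to\mathbb C^n$ of class $C^{1/4}(\overline{\mathbb D})$. A pair $(f,h)\in A^2$ is *stationary* if $|h(1)|=1$ and, for all $z\in\Gamma$,
$$f(z)\in K_z,\qquad h(z)=p(z)\,\nu(z,f(z))\ \text{ with }p(z)>0.$$

**Lemma 5.** *Let $f,s$ be continuous on $\Gamma$, with $f(z)\in K_z$ and $s(z)\in Y_z$. Then $\nu(z,f)\cdot(f-s)$ has no zero and has winding number $0$. In particular, if $(f,h)$ is stationary and $s$ is a strict section, then $h\cdot(f-s)$ has no zero in $\overline{\mathbb D}$.*

*Proof.* There is no zero by (2). Each $Y_z$ is simply connected: it is a Jordan domain if $n=1$, and for $n>1$ we apply van Kampen's theorem to the two sides of the sphere $K_z$. So any two continuous selections of the bundle $Y\to\Gamma$ are homotopic. We may therefore take $s=f-\varepsilon\bar\nu$ with $\varepsilon>0$ small, and then the function is $\varepsilon|\nu|^2>0$. The last assertion is the argument principle. ∎

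Taking $s=0$, we see that $h\cdot f$ has no zero in $\overline{\mathbb D}$. So a stationary pair has a holomorphic *lift*
$$F=(f,g),\qquad g=\frac h{h\cdot f},\qquad F(z)\in L_z\quad(z\in\Gamma).$$
Moreover,
$$v\in A\text{ and }v=\beta h\text{ on }\Gamma\text{ with }\beta\text{ real}\ \Longrightarrow\ \beta\text{ is constant},\tag{6}$$
because $\beta=(v\cdot f)/(h\cdot f)$ extends holomorphically. In particular $f$ determines $h$.

**Lemma 6.** *Every bounded holomorphic map $F=(f,g)$ with $F(z)\in L_z$ almost everywhere is the lift of a stationary pair. Stationary pairs are bounded in $C^{1/2}(\overline{\mathbb D})$, with $|h|$ bounded away from $0$. The bounds are locally uniform along a deformation.*

*Proof.* All constants below are independent of $F$ and locally uniform in $t$. The maximum principle bounds $F$.

The compact manifold $L=\bigcup_{z\in\Gamma}\{z\}\times L_z$ is totally real, because $\Gamma$ and the fibres are. Hence $\operatorname{dist}(\cdot,L)^2$ is smooth and strictly plurisubharmonic near $L$. Put $u(z)=\operatorname{dist}((z,F(z)),L)^2$. By Lemmas 2 and 4, $u(z)\to0$ as $|z|\to1$, uniformly in $F$. So on a fixed annulus $r_0\le|z|<1$ we have $\Delta u\ge c|F'|^2$ with $c>0$. Comparison with a multiple of $-\log|z|$ gives $u(z)\le C(1-|z|)$ there.

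Let $z$ be near $\Gamma$ and put $d=(1-|z|)/2$. Subharmonicity of $|F'|^2$, Green's formula and $u\geq0$ give
$$\frac{cd^2}{4}|F'(z)|^2\le\frac1{2\pi}\int_{|\zeta-z|<d}\log\frac d{|\zeta-z|}\,\Delta u(\zeta)\,d\mathrm{Area}(\zeta)\le\max_{|\zeta-z|=d}u\le3Cd.$$
Thus $|F'(z)|\le C'(1-|z|)^{-1/2}$, and $F$ is bounded in $C^{1/2}(\overline{\mathbb D})$ by the Hardy–Littlewood theorem.

By Lemma 5, $\nu(z,f)\cdot f$ has a continuous argument $\vartheta$ on $\Gamma$ with $0\le\vartheta(1)<2\pi$. It is bounded in $C^{1/2}$, since $|\nu\cdot w|$ is bounded below on $K$. Let $\psi$ be the holomorphic function with $\operatorname{Im}\psi=\vartheta$ on $\Gamma$ and $|e^{\psi(1)}g(1)|=1$. By Privalov's theorem $\psi$ is bounded in $C^{1/2}$. Then $(f,e^\psi g)$ is the unique stationary pair with lift $F$, and it satisfies the stated bounds. ∎

**Proposition 7.** *For a deformation $K^t$, the set*
$$\mathcal M=\{(t,f,h):(f,h)\text{ is stationary for }K^t\}$$
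*is a smooth submanifold of $I\times A^2$ of dimension $2n$, possibly empty. The projection $\mathcal M\to I$ is a proper submersion, and $E(t,f,h)=(t,f(0))$ is an immersion.*

*Proof.* Properness follows from Lemma 6, since $C^{1/2}$ embeds compactly in $C^{1/4}$.

Apart from $|h(1)|=1$, stationarity is the equation $R(z,f,h)=0$ on $\Gamma$, where
$$R(z,w,\xi)=\frac\xi{|\xi|}-e^{\rho(z,w)}\frac{\nu(z,w)}{|\nu(z,w)|}\in\mathbb C^n=\mathbb R^{2n}.$$
Near a point of $\mathcal M$ this defines a smooth map $I\times A^2\to C^{1/4}(\Gamma,\mathbb R^{2n})$. Its derivative in $(f,h)$ is a linear Riemann–Hilbert operator $\Lambda$. We show that $\Lambda$ is onto by comparing its index with the dimension of its kernel.

*Index.* At a zero of $R$, its differential in $(w,\xi)$ is onto. Indeed, varying $\xi$ gives the directions tangent to the unit sphere, and varying $w$ across $K_z$ gives a radial component. So the kernel of this differential at $(f(z),h(z))$ is the tangent space of $\{(w,p\nu):w\in K_z,\ p>0\}$. This is $T_z^0$, where for $0\le\tau\le1$
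$$T^\tau_z=\Big\{\big(u,\ (1-\tau)p\,d\nu(u)+\tau\bar u+\beta h\big):\ \operatorname{Re}(h\cdot u)=0,\ \beta\in\mathbb R\Big\}.$$
By (1),
$$(u,v)\in T^\tau_z,\quad h\cdot u=0,\quad u\ne0\quad\Longrightarrow\quad\operatorname{Re}(u\cdot v)>0.\tag{7}$$
If both $(u,v)$ and $(iu,iv)$ lie in $T_z^\tau$, then $h\cdot u=0$, and (7) forces $u=0$. Then $v\in\mathbb Rh\cap i\mathbb Rh=\{0\}$. So all the $2n$-planes $T_z^\tau$ are totally real. The loop $T_z^1$ depends only on $h(z)$, and it extends over $\overline{\mathbb D}$ because $h$ has no zero there. Hence $T^0_z$ is a contractible loop, and $\Lambda$ has index $2n$.

*Kernel.* Let $(u,v)\in\ker\Lambda$, so that $(u(z),v(z))\in T_z^0$ on $\Gamma$. The holomorphic function $h\cdot u$ has zero real part on $\Gamma$, so it is an imaginary constant. Thus $u(0)$ lies in the real hyperplane $\{x:\operatorname{Re}(h(0)\cdot x)=0\}$.

Suppose $u(0)=0$. Then $h\cdot u\equiv0$, and $\operatorname{Re}(u\cdot v)$ has mean zero on $\Gamma$. By (7), $u\equiv0$. By (6), $(u,v)\in\mathbb R(0,h)$.

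It follows that $\dim\ker\Lambda\le(2n-1)+1=2n$, so $\Lambda$ is onto. The condition $|h(1)|=1$ is transverse to the kernel direction $(0,h)$. The implicit function theorem now shows that $\mathcal M$ is a $2n$-manifold and that $\mathcal M\to I$ is a submersion. The kernel computation also shows that $dE$ is injective. ∎

**Corollary 8.** *(i) If $(f,h)$ is stationary, then $f$ is the only section with centre $f(0)$.*

*(ii) If $(f,h)$ is stationary, then $f$ is smooth.*

*(iii) Stationary pairs exist.*

*Proof.* Each part applies Proposition 7 to a different deformation.

(i) The deformation $K(\varepsilon)$ has stationary pairs $(f_\varepsilon,h_\varepsilon)$ tending to $(f,h)$ as $\varepsilon\downarrow0$. Let $s$ be a section with $s(0)=f(0)$. By (5) and Lemma 5, there are $r_\varepsilon\to1$ such that $h_\varepsilon(z)\cdot(f_\varepsilon(z)-s(r_\varepsilon z))$ has no zero in $\mathbb D$. The limit $h\cdot(f-s)$ vanishes at $0$, so it vanishes identically by Hurwitz's theorem. By (2), $s=f$ almost everywhere on $\Gamma$, hence in $\mathbb D$.

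(ii) Take $K^t_z=K_{e^{it}z}$. The curve
$$t\mapsto\big(t,\ f(e^{it}\,\cdot),\ h(e^{it}\,\cdot)/|h(e^{it})|\big)$$
lies in $\mathcal M$, and it is continuous because $f,h\in C^{1/2}$. Its image under the immersion $E$ is the smooth curve $(t,f(0))$, so it is itself smooth. Evaluation at $z=1$ shows that $t\mapsto f(e^{it})$ is smooth.

(iii) Choose smooth functions $\theta_j:\Gamma\to\mathbb R$ with $e^{i\theta_j(z)}=z$ outside an arc of length $1/j$. For fixed $j$ take
$$K^t_z=K_{\exp(it\theta_j(z))},\qquad t\in\mathbb R.$$
At $t=0$ the fibre does not depend on $z$, so there are constant stationary pairs. A proper submersion has open and closed image, so there is a stationary pair at $t=1$. Its lift $F_j$ satisfies $F_j(z)\in L_z$ outside the arc.

The $F_j$ are uniformly bounded, so a subsequence converges locally uniformly to some $F$. Given $\delta>0$, take $r_0$ from Lemma 2 for the set $L$. Fix $r\in[r_0,1)$ and let $j\to\infty$. We obtain $\operatorname{dist}((z,F(rz)),L)\le\delta$ for all $z\in\Gamma$. So the radial limits of $F$ lie in $L$, and Lemma 6 applies. ∎

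**Continuation.** Let $K^t$ be a deformation, and let $M$ be a connected component of the set of stationary pairs of $K^0$. By Proposition 7 and Ehresmann's theorem, the pairs $m\in M$ extend to stationary pairs $(f_m^t,h_m^t)$ of $K^t$, smoothly in $(t,m)$. By Proposition 7 and Corollary 8(i), the sets
$$\Sigma^t=\{f_m^t(0):m\in M\}$$
form an isotopy of smooth compact connected real hypersurfaces in $\mathbb C^n$. Each has an inside and an outside. We use two facts.

- **(C1)** A point can change sides only by lying on some $\Sigma^t$.
- **(C2)** By Lemma 5, $\Sigma^t$ contains no centre of a strict section of $K^t$.

## 5. The hull when there is a strict section

**Proposition 9.** *Suppose $0\in Y_z$ for all $z$. Let $M$ be a component of the nonempty set of stationary pairs. Let $\Sigma=\{f(0):(f,h)\in M\}$, and let $D$ be the inside of $\Sigma$. Then $\widehat K_0=\overline D$, this set is hypoconvex, and every point of $D$ is the centre of a smooth strict section.*

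*Proof.* Choose $0<b<B$ such that, for all small $|\varepsilon|$, every fibre of $K(\varepsilon)$ encloses $\{|x|\le b\}$ and lies in $\{|x|<B\}$.

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $c>0$ and $k\ge1$ put
$$\lambda_t(z)=1+(c-1)\,\chi\big(k(4t-2+\operatorname{Re}z)\big),\qquad z\in\Gamma.$$
Then $\lambda_0=1$, $\lambda_1=c$, and $\lambda_t$ lies between $1$ and $c$. Moreover $\lambda_t(z)\in\{1,c\}$ outside a set $J_t$ whose length tends to $0$ as $k\to\infty$, uniformly in $t$.

*Step 1: every point of $D$ is the centre of a smooth strict section, and $0\in D$.*

The origin is the centre of the zero section, so let $w\in D\setminus\{0\}$. Continue $\Sigma$ to $K'=K(\varepsilon)$, with $\varepsilon<0$ so close to $0$ that $w$ stays inside. Write $Y'=\{\rho<\varepsilon\}$. Choose $c$ with $cB<\min(b,|w|)$. Then $c\overline{Y'_z}\subset Y'_z$.

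Continue further along $K_z^t=\lambda_t(z)K'_z$. The hypersurface $\Sigma^1$ lies in $\{|x|\le cB\}$, so $w$ is outside it. By (C1), one of the paths $(f^t,h^t)$ has $f^{t_0}(0)=w$ for some $t_0\in[0,1]$. For every $t$,
$$|f^t|\le B,\qquad f^t(z)\in\overline{Y'_z}\quad(z\in\Gamma\setminus J_t).$$

The set $\overline{Y'}$ is a compact subset of $Y$, and neither it nor the bound $B$ depends on $k$. By Lemma 2 we can choose first $r$ and then $k$ so that every $z\mapsto f^t(rz)$ is a strict section of $K$. These sections are smooth, and the one with $t=t_0$ has centre $w$.

By (C2) for $K$, the path $f^t(0)$, $t_0\le t\le1$, misses $\Sigma$. It joins $w$ to the ball $\{|x|\le b\}$. This ball also misses $\Sigma$, since its points are constant strict sections. Hence $0\in D$.

*Step 2: every $w\notin\overline D$ lies on a complex hyperplane that misses $\widehat K_0$.*

Continue $\Sigma$ to $K'=K(\varepsilon)$, now with $\varepsilon>0$ so small that $w$ stays outside. Again write $Y'=\{\rho<\varepsilon\}$. Choose $c$ with $cb>\max(B,|w|)$. Then $Y_z'\subset cY'_z$.

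Continue further along $K_z^t=\lambda_t(z)K'_z$. By Step 1, (C1) and (C2), the origin stays inside throughout. By (C2), $\Sigma^1$ misses $\{|x|\le cb\}$, so $w$ is inside $\Sigma^1$. By (C1), one of the paths, with lifts $(f^t,g^t)$, has $f^{t_0}(0)=w$ for some $t_0\in[0,1]$. In particular $g^{t_0}(0)\cdot w=1$.

On $\Gamma$ we have $g^t(z)\in(\lambda_t(z)Y'_z)^\circ$. Therefore
$$|g^t|\le\frac1b,\qquad|g^1|\le\frac1{cb},\qquad g^t(z)\in(Y_z')^\circ\quad(z\in\Gamma\setminus J_t).$$
The set $X=\{(z,\xi):\xi\in(Y'_z)^\circ\}$ is compact and has polynomially convex fibres. Since $K_z\subset Y'_z$, we have $\xi\cdot x\ne1$ for all $x\in K_z$ whenever $(z,\xi)\in X$. By compactness the same holds for $(z,\xi)$ near $X$. By Lemma 2 we can choose first $r$ and then $k$ so that none of the functions
$$q_t(z,x)=1-g^t(rz)\cdot x,\qquad0\le t\le1,$$
vanishes on $K$.

These functions form a continuous path in $P(K)$, and $|1-q_1|\le B/(cb)<1$ on $\widehat K$. By Lemma 1, $q_{t_0}$ has no zero on $\widehat K$. So the hyperplane $\{x:g^{t_0}(0)\cdot x=1\}$ contains $w$ and misses $\widehat K_0$.

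Step 1 gives $\overline D\subset\widehat K_0$. Step 2 gives the reverse inclusion and hypoconvexity. ∎

**Corollary 10.** *Let $K$ be admissible with a strict section, and let $a\in\mathbb D$. Then $\widehat K_a$ is hypoconvex and is the closure of a smoothly bounded domain $D_a$. If $w\in D_a$, a smooth strict section passes through $(a,w)$. If $w\in\partial D_a$, exactly one section passes through $(a,w)$; it is smooth and has boundary values in $K$.*

*Proof.* Approximate the strict section by a polynomial one and subtract the latter, so that $0\in Y_z$ for all $z$. Then move $a$ to $0$ by an automorphism of $\mathbb D$. Both changes respect sections. They also respect hulls, since they and their inverses are uniform limits of polynomial maps on compact subsets of $\overline{\mathbb D}\times\mathbb C^n$. Now apply Proposition 9 and Corollary 8. ∎

## 6. Proof of Theorem 1

The assertions about fibres over $\Gamma$ were proved in §3.

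If there is a strict section, Corollary 10 gives case (c) and the description of the fibres. Infinitely many graphs are needed because the fibres have interior points. Small translates of a strict section are strict, so the points $(a,w)$ with $w\in D_a$ are interior to $\widehat K$. The uniqueness assertion therefore also follows from Corollary 10.

For the remaining cases we prove two claims about an arbitrary admissible $K$.

**Claim A.** *If $K$ has a section, then a section passes through every point of $\widehat K$ over $\mathbb D$.*

For small $\varepsilon>0$ we have $\widehat K\subset\widehat{K(\varepsilon)}$, and $K(\varepsilon)$ has a strict section by (5). By Corollary 10, a section $s_\varepsilon$ of $K(\varepsilon)$ passes through the given point. Let $s$ be a locally uniform limit along a sequence $\varepsilon\downarrow0$. Its graph lies in each of the closed sets $\widehat{K(\varepsilon)}$. So its radial limits satisfy $\rho(z,s(z))\le\varepsilon$ for every small $\varepsilon>0$, and $s$ is a section of $K$. This proves Claim A.

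Write $z^jK$ for the admissible set with fibres $z^jK_z$. The bundle $Y\to\Gamma$ has connected fibres, so it has a continuous selection. Approximating this selection by a Laurent polynomial shows that $z^NK$ has a strict section for some $N\ge0$.

**Claim B.** *If $\widehat K$ has a point over $\mathbb D$, then $K$ has a section.*

The hull has a point over $0$. Otherwise $z$ would be invertible in $P(K)$ with $\|1/z\|=1$, which forces $|z|\ge1$ on $\widehat K$. The polynomial map $(z,w)\mapsto(z,z^jw)$ then shows that $(0,0)\in\widehat{z^jK}$ for all $j\ge1$.

If $j\geq1$ and $z^jK$ has a section, then by Claim A it has a section $s$ with $s(0)=0$. Then $s(z)/z$ is a section of $z^{j-1}K$. Descending from $j=N$ proves Claim B.

Now suppose that $K$ has no strict section and that (a) fails. By the two claims, sections exist and their graphs cover $\widehat K$ over $\mathbb D$. Take the least $N$ for which $z^NK$ has a strict section; thus $N\ge1$.

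No strict section of $z^NK$ vanishes at $0$, since division by $z$ would give a strict section of $z^{N-1}K$. On the other hand, for every section $s$ of $K$, the map $z^Ns$ is a section of $z^NK$ through $(0,0)$. By Corollary 10, there is only one section of $z^NK$ through $(0,0)$, and it is smooth with boundary values in $z^NK$. So $K$ has exactly one section, and it is smooth with boundary values in $K$. This is case (b), together with the uniqueness assertion. ∎

## 7. The optimization problem

The companion result [W2, Theorem 2] follows at once.

**Corollary 11.** *Let $\varrho:\Gamma\times\mathbb C^n\to\mathbb R$ be continuous, and put*
$$\gamma=\inf_{f\in(H^\infty)^n}\ \operatorname*{ess\,sup}_{z\in\Gamma}\varrho(z,f(z)).$$
*Suppose that $K=\{\varrho=\gamma\}$ satisfies (H) with $Y=\{\varrho<\gamma\}$, and that some minimizing sequence is uniformly bounded. Then there is a unique minimizer $\phi$. It is smooth, it satisfies $\varrho(z,\phi(z))=\gamma$ on $\Gamma$, and its graph is $\widehat K\cap(\mathbb D\times\mathbb C^n)$. If $\varrho(\bar z,\bar w)=\varrho(z,w)$, then $\overline{\phi(\bar z)}=\phi(z)$.*

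*Proof.* The minimizers are exactly the sections of $K$. By compactness, for each small $\varepsilon>0$ the bounded minimizing sequence eventually consists of sections of $K(\varepsilon)$. As in Claim A, a subsequence converges to a section of $K$. There is no strict section, by the definition of $\gamma$. So we are in case (b) of Theorem 1. The symmetry follows from uniqueness. ∎

The boundedness assumption holds whenever $\{\varrho\le\gamma+\varepsilon\}$ is bounded for some $\varepsilon>0$. It is not written in the statement of [W2, Theorem 2], but it cannot be omitted. Take
$$\varrho(z,w)=\frac{|w-2\bar ze_1|^2-1}{1+|w|^4},\qquad e_1=(1,0,\dots,0).$$
The set $\{\varrho=0\}$ satisfies (H). It has no section, since a section would satisfy $|zs_1(z)-2|\le1$ in $\mathbb D$, which fails at $z=0$. Large constants show that $\gamma=0$, so the infimum is not attained. This point does not affect Theorem 1.
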